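\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[A direct proof of Siegel--Thurston mateability]{A direct proof that Siegel and Thurston quadratic polynomials are mateable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
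We give a short proof of the theorem of Fu and Zhang on mating a bounded type Siegel quadratic polynomial with a postcritically finite one. A degree count replaces the Thurston-type theorem for Siegel maps, and one derivative estimate replaces the shrinking lemmas.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Siegel polynomial and the Thurston polynomial}
Consider
\[
P_\theta(z)=e^{2\pi i\theta}z+z^2\qquad\text{and}\qquad P_c(z)=z^2+c,
\]
where $\theta$ is an irrational number of bounded type and the orbit of $0$ under $P_c$ is finite. Their filled Julia sets $K_\theta$ and $K_c$ are connected and locally connected (see \cite{Pet96} and \cite[\S19]{Mil06}).

The Siegel disk $D$ of $P_\theta$ is a Jordan domain with the critical point $x_\theta$ on its boundary \cite{Dou87}, and the iterated preimages of $D$ fill the interior of $K_\theta$. Write $X=\{P_c^n(0):n\ge1\}$. The interior of $K_c$ is the basin of $X$ if $0$ is periodic, and is empty otherwise.

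\subsection{Mating and the main result}
Compactify the two dynamical planes by circles at infinity, and glue the angle $t$ on the first circle to the angle $-t$ on the second. The two polynomials induce a branched covering $F=P_\theta\sqcup P_c$ of the resulting sphere $S^2$, called the \emph{formal mating}. Let $e(t)$, $t\in\R/\Z$, parametrize the equator, so that $F(e(t))=e(2t)$. The two external rays ending at $e(t)$, with their landing points, form a closed arc $R_t$, the \emph{joined ray}. Two points are \emph{ray equivalent} if they are equal or are connected by a finite chain of joined rays.

If $0$ is periodic under $P_c$, let $N$ be a union of small disjoint closed disks with analytic boundaries, one around each point of $X$, such that $F(N)\subset N$. Otherwise let $N=\emptyset$. The set
\[
E=\overline D\cup X\cup N
\]
is forward invariant and contains the postcritical set of $F$. We use the notion of mating from \cite{FZ24}; other notions are compared in \cite{PM12}.

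\begin{defi}\label{mating}
A rational map $G$ is a \emph{mating} of $P_\theta$ and $P_c$ if, for some choice of $N$, there are orientation-preserving homeomorphisms $\phi_n:S^2\to\EC$, $n\ge0$, with $\phi_n\circ F=G\circ\phi_{n+1}$ and the following properties.
\begin{enumerate}
\item[(a)] (Combinatorial equivalence.) The $\phi_n$ are isotopic to each other rel $E$ and are conformal in $\Int E$.
\item[(b)] (Slow mating.) $\diam\phi_n(R_t)\to0$ uniformly in $t$.
\item[(c)] The $\phi_n$ converge uniformly to a map $\phi$ with $\phi\circ F=G\circ\phi$. This map is conformal in $\Int K_\theta\cup\Int K_c$, and $\phi(K_\theta)\cup\phi(K_c)=\EC$.
\item[(d)] $\phi(x)=\phi(y)$ exactly when $x$ and $y$ are ray equivalent.
\end{enumerate}
\end{defi}

\begin{main}[Fu--Zhang \cite{FZ24}]
For every $\theta$ of bounded type and every postcritically finite $P_c$, some quadratic rational map is a mating of $P_\theta$ and $P_c$.
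\end{main}

The proof in \cite{FZ24} rests on two substantial results: Zhang's topological characterization of rational maps with Siegel disks \cite{Zha22}, and the Main Lemma of Wang, Yang, Zhang and Zhang \cite{WYZZ}. It then obtains convergence from a decomposition of the sphere built from drop-chains and the Hubbard tree. We use none of these.

In Section 2 we find $G$ by a degree count in an explicit family of circle maps, followed by the classical surgery. In Section 3 we prove that a suitable size $\ell$ of paths satisfies
\[
\ell(\gamma)\le\eta_n\big(\ell(G^n\circ\gamma)+1\big),\qquad\eta_n\to0 .
\]
This gives (b) and (c), and a counting argument in Section 4 gives (d). Besides textbook material and the facts in \S1.1, we need only the following theorem, which already underlies the description of $\partial D$.

\begin{thm}[Herman--\'Swi\k{a}tek \cite{Her87,Swi98}; see {\cite[\S2.3]{YZ01}}]\label{HS}
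Suppose an orientation-preserving real-analytic circle homeomorphism has a single critical point, which is cubic, and has an irrational rotation number of bounded type. Then it is quasisymmetrically conjugate to a rotation.
\end{thm}

\subsection{Known results and sources of the method}
Matings of two postcritically finite quadratics are due to Rees, Tan and Shishikura \cite{Ree92,Tan92,Shi00}. Yampolsky and Zakeri \cite{YZ01} mated two Siegel quadratics and deduced the case $c=-2$ of the Main Theorem. J.~Yang \cite{Yan15} proved the case $c=-1$. Fu and F.~Yang \cite{FY23} mated $P_\theta$ with quadratics having a parabolic fixed point, and pointed out the route later taken in \cite{FZ24}. We know of no other proof of the general case. For $P_\theta$ itself, Dudko and Lim \cite{DL26} recently obtained bounds on the preimages of $D$ which are uniform in $\theta$. Our constants depend on $\theta$.

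Several ideas below are borrowed. The surgery is that of Douady and Ghys \cite{Dou87}, and Blaschke models with a free critical point appear in \cite{Zak99,YZ01,Yan15}. The degree count is modeled on the theory of quadratic-like families \cite{DH85}. Hyperbolic expansion near the critical point was exploited by Petersen \cite{Pet96} and McMullen \cite{McM98}. Measuring arcs by the invariant measure, and pulling them back until they meet the critical value, are also ingredients of \cite{WYZZ}. Lifting an isotopy and using the connectedness of the limiting fibers is the method of \cite{Ree92,Shi00}. Our use of $\ell$ is inspired by contracting self-similar groups \cite{Nek05}. What we add are the arguments for Lemmas \ref{parameter}, \ref{key} and \ref{finite}.

\section{The candidate rational map}

Let $\D$ be the unit disk, $\T$ its boundary, and $\D(z,r)$ the disk with center $z$ and radius $r$. A star denotes reflection in $\T$. The symbols $\lesssim$ and $\asymp$ hide constants depending only on $\theta$, $c$ and choices already fixed.

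\subsection{A family of circle maps}
The coordinate $y=i(1+z)/(1-z)$ identifies $\D$ with the upper half-plane, sending $0$ to $i$ and $1$ to $\infty$. Let $a\in\overline\D$ correspond to $\alpha=u+iv$. Define $b_a$ to be the map which in this coordinate is the real polynomial
\[
p_\alpha(y)=\frac{(y-u)^3+3v^2y+u^3}{1+|\alpha|^2},\qquad p_\infty(y)=3y .
\]
For finite $\alpha$ we have
\[
p_\alpha'(y)=\frac{3(y-\alpha)(y-\bar\alpha)}{1+|\alpha|^2},\qquad
p_\alpha(\alpha)=\frac{u^3+3uv^2+2iv^3}{1+|\alpha|^2}.
\]
As $\alpha\to\infty$, we have $p_\alpha(\alpha)\to\infty$ and $p_\alpha\to p_\infty$ locally uniformly in $\C$. Each $p_\alpha$ is increasing on $\R$, so $b_a|_\T$ is a homeomorphism depending continuously on $a\in\overline\D$.

The rotation number is continuous, and strictly monotone at irrational values \cite[\S11.1]{KH95}. Hence there is a unique $\lambda(a)\in\T$ for which
\[
B_a=\lambda(a)\,b_a
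\]
has rotation number $-\theta$ on $\T$, and $\lambda$ is continuous. The sign is negative because the Siegel disk will be placed outside $\T$. The formulas give three properties.

\begin{enumerate}
\item[(B1)] $B_a(z)$ is continuous in $(a,z)\in\overline\D^2\setminus\{(1,1)\}$, and $B_a(a)$ is continuous in $a\in\overline\D$.
\item[(B2)] $B_a(a)$ vanishes only at $a=0$, and $B_a(a)=L(a)+o(|a|)$ with $L$ real-linear and invertible. The only zero of $B_0$ in $\overline\D$ is a double zero at $0$.
\item[(B3)] For $a\in\D$, the critical points of $B_a$ are $a$, $a^*$ and the cubic point $1$. The set $B_a^{-1}(\T)$ cuts $\D$ into two simply connected domains $U_a\ni a$ and $V_a$. The map $B_a:U_a\to\D$ is proper of degree two, and $V_a$ is mapped conformally onto $\EC\setminus\overline\D$. The domain $V_a$ contains an interval $(r,1)$, and $|z-1|/(1-|z|)$ is bounded on $V_a$.
\end{enumerate}
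For (B2), note that $p_\alpha(\alpha)=i$ forces $u=0$ and $2v^3=1+v^2$, that is, $\alpha=i$. The partial derivatives of $p_\alpha(\alpha)$ there are $3/2$ and $2i$, and $p_i(y)-i=(y-i)^2(y+2i)/2$. In (B3), $V_a$ is the region above the upper branch of the hyperbola $(\operatorname{Im}y)^2=3(\operatorname{Re}y-u)^2+3v^2$.

\subsection{The orbifold metric}\label{orbifold}
We recall a standard construction \cite[\S19]{Mil06}. Let $U\subsetneq\D$ be a simply connected domain and $f:U\to\D$ a proper holomorphic map of degree two. Suppose its critical orbit is finite and stays in $U$, and let $Q$ be its postcritical set. Remove $Q$ from $\D$ if the critical point is periodic; otherwise make each point of $Q$ a cone point of order two. Let $\pi:\HH\to\D$ be the universal covering of this orbifold and $\rho$ its hyperbolic metric.

Every local branch of $f^{-n}$ lifts to a holomorphic map
\begin{equation}\label{lift}
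g:\HH\to\HH,\qquad f^n\circ\pi\circ g=\pi .
\end{equation}
For $n\ge1$ this map omits $\pi^{-1}(\D\setminus U)$. Write $\|\cdot\|$ for the norm of a derivative with respect to $\rho$. By the Schwarz lemma, for $z\in U\setminus f^{-1}(Q)$,
\begin{equation}\label{schwarz}
\|f'(z)\|\ge\Lambda(r)>1\qquad\text{whenever }\dist_\rho(z,\D\setminus U)\le r .
\end{equation}
For the same reason, the cycle in $Q$ is repelling unless it contains the critical point.

\subsection{The choice of the parameter}
Let $\Delta=\{|z|\le3\}$ in the plane of $P_c$, and let $\Delta'=P_c^{-1}(\Delta)\subset\Delta$. We say that a map $f:U\to\Omega$ between plane domains has \emph{type $c$} if there are orientation-preserving embeddings $\psi_0:\Delta\to\Omega$ and $\psi_1:\Delta'\to U$ such that
\begin{itemize}
\item $f\circ\psi_1=\psi_0\circ P_c$, and $\psi_0=\psi_1$ on $X$;
\item $\psi_0$ and $\psi_1$ are homotopic as maps $\Delta'\setminus X\to\C\setminus\psi_0(X)$.
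\end{itemize}

\begin{lem}\label{parameter}
For some $a\in\D$, the map $B_a:U_a\to\D$ has type $c$.
\end{lem}

\begin{proof}
We deform $B_a$ to the quadratic family through the maps $B_a/s$, $0<s\le1$. Put $a=s^2w$ and rescale $B_a/s$ to
\[
f_{s,w}(\zeta)=s^{-2}B_a(s\zeta),\qquad \Omega_s=\{\zeta\in\C:s|\zeta|<1\}.
\]
We restrict $f_{s,w}$ to $\Omega_s\cap f_{s,w}^{-1}(\Omega_s)$, where it is proper of degree two onto $\Omega_s$. By (B2), the family extends continuously to $s=0$ by
\[
f_{0,w}(\zeta)=L(w)+\nu\zeta^2,\qquad \nu=B_0''(0)/2\ne0 .
\]
This polynomial is linearly conjugate to $z^2+\nu L(w)$.

Let $\zeta_0=sw,\zeta_1,\zeta_2,\dots$ be the critical orbit of $f_{s,w}$, and fix $k<l$ with $P_c^k(0)=P_c^l(0)$. The conditions $\zeta_0,\dots,\zeta_l\in\Omega_s$ define a relatively open subset of $[0,1]\times\C$, on which
\[
\Phi(s,w)=\zeta_l-\zeta_k
\]
is continuous. Let $Z$ be the zero set of $\Phi$, and let $Z_c\subset Z$ consist of the parameters of type $c$.

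\medskip
\textbf{Step 1: $Z$ is compact.}
The slice $s=0$ of $Z$ is finite, so consider a sequence in $Z$ with $s>0$. Let $z_j=s\zeta_j$ be the orbit of $a$ under $B_a/s$. We may assume that $s$, $a$ and all the $z_j$ converge.

Suppose the limit of $s$ is positive. We must show that no limit point $z_j$ lies on $\T$. If the limit $a$ is not $1$, the relations $z_{j+1}=B_a(z_j)/s$ persist by (B1). Then $z_j\in\T$ forces $s=1$ and gives a finite orbit of $B_a|_\T$, which is impossible. If $a=1$, then (B1) gives $z_1=B_1(1)/s$, so $s=1$. Inductively $z_j=B_1^j(1)\neq1$ for all $j\ge1$, and we reach the same contradiction.

Suppose $s\to0$. We must show that $w$ stays bounded. With $r=\max_j|z_j|<1$ we have $|B_a(z_j)|\le sr$ for all $j$. By (B2), first $|a|\lesssim sr$, and then
\[
|z_j-a|^2\lesssim|B_a(z_j)-B_a(a)|\le2sr .
\]
Hence $r^2\lesssim sr$, so $r\lesssim s$ and $|a|\lesssim s^2$.

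\medskip
\textbf{Step 2: $Z_c$ is open and closed in $Z$.}
Fix a map $f$ in $Z$, and let $\zeta_{i+q}=\zeta_i$ be the first repetition in its critical orbit, so that $i\le k$. We claim that every nearby $\hat f$ in $Z$ satisfies $\hat\zeta_{i+q}=\hat\zeta_i$.

If $i\ge1$, the cycle is repelling, so $\hat f^{\,l-k}$ has only one fixed point near $\zeta_k$. Thus $\hat\zeta_{k+q}=\hat\zeta_k$, and the claim follows because $\hat f^{\,k-i}$ is injective near $\zeta_i$. If $i=0$, then $\hat f^{\,q}$ has a simple critical point at $\hat\zeta_0$, with value $\hat\zeta_q$. If $r=|\hat\zeta_q-\hat\zeta_0|$ were small and positive, $\hat f^{\,q}$ would map $\D(\hat\zeta_q,r/2)$ injectively into $\D(\hat\zeta_q,O(r^2))\setminus\{\hat\zeta_q\}$. The orbit of $\hat\zeta_q$ would then be infinite. This proves the claim.

Consequently some homeomorphism $\tau_0$, close to the identity and supported near the postcritical set $Q$ of $f$, carries $Q$ to the postcritical set of $\hat f$ and respects the dynamics there. Fix a closed round disk $\Omega'\subset\Omega_s$ with $Q\subset\Int\Omega'$. Then $\tau_0$ lifts to a homeomorphism $\tau_1:f^{-1}(\Omega')\to\hat f^{-1}(\Omega')$ close to the identity. It agrees with $\tau_0$ on $Q$, and by closeness the two are homotopic in the complements of the postcritical sets. Since isotopies lift, the map $\psi_0$ in the definition of type $c$ can always be taken with values in $\Omega'$. Composing $(\psi_0,\psi_1)$ with $(\tau_0,\tau_1)$, or with their inverses, shows that $f$ has type $c$ if and only if $\hat f$ does.

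\medskip
\textbf{Step 3: the degree count.}
By Steps 1 and 2, $Z_c$ has a relatively compact open neighborhood $O$ in the domain of $\Phi$ with $\overline O\cap Z=Z_c$. By homotopy invariance \cite[Chapter 2]{Llo78}, the degree over $0$ of $\Phi(s,\cdot)$ on the slice $O_s$ is independent of $s$. Now $\Phi(0,\cdot)$ is a nonconstant complex polynomial in $L(w)$, so its zeros have nonzero local degrees of one sign. One of them, given by $\nu L(w)=c$, lies in $O_0$. The degree is therefore nonzero, and $Z_c$ contains a point with $s=1$.
\end{proof}

\subsection{Surgery and combinatorial equivalence}
Fix $a$ as in Lemma \ref{parameter} and drop the subscript from $B_a,U_a,V_a$. Let $Q=\psi_0(X)$ be the postcritical set of $B|_U$. After conjugating by an automorphism of $\D$ fixing $1$, we may assume that $0\in Q$; property (B3) is unaffected.

By Theorem \ref{HS}, a quasisymmetric map $h$ conjugates $B|_\T$ to the rotation by $-\theta$. Extend $h$ to a quasiconformal homeomorphism of $\EC\setminus\D$, and set
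\[
G=B\ \text{ on }\overline\D,\qquad G=h^{-1}\circ(e^{-2\pi i\theta}h)\ \text{ on }\EC\setminus\D .
\]
This is a quasiregular map of degree two, with critical points $1$ and $a$ and with $G^{-1}(\D)=U$. Pull back the standard conformal structure by $h$, spread it to the preimages of $\EC\setminus\overline\D$ by the holomorphic map $B$, and keep the standard structure elsewhere. The result is $G$-invariant and has bounded dilatation. By the measurable Riemann mapping theorem, $G$ becomes a quadratic rational map after a quasiconformal change of coordinate.

We keep the original coordinate, which makes no difference to uniform limits. For maps from $S^2$, the word ``conformal'' will refer to the invariant structure.

The linearizing maps give a conjugacy $\kappa:\overline D\to\EC\setminus\D$ from $F$ to $G$, conformal in $D$, with $\kappa(x_\theta)=1$. Put $\kappa=\psi_0$ on $X$. In the periodic case, B\"ottcher coordinates extend $\kappa$ to a conformal conjugacy near $N$, provided $N$ is small.

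\begin{lem}\label{equivalence}
There are orientation-preserving homeomorphisms $\phi_0,\phi_1:S^2\to\EC$, equal to $\kappa$ on $E$ and isotopic rel $E$, such that $\phi_0\circ F=G\circ\phi_1$.
\end{lem}

\begin{proof}
Extend $\psi_0$ and $\kappa|_{\overline D}$ across the annulus between $\Delta$ and $\overline D$ to a homeomorphism $\phi_0$. It matches the critical values of $F$ and $G$, so it has a lift $\phi_1$ extending $\psi_1$. After an isotopy rel $\overline D\cup X$, which we also lift, we have $\phi_0=\kappa$ on $E$. Because $B$ has type $c$, the maps $\phi_0$ and $\phi_1$ agree on $X$, and
\begin{equation}\label{homotopic}
\phi_0^{-1}\circ\phi_1:\Delta'\setminus X\to S^2\setminus(\overline D\cup X)\quad\text{is homotopic to the inclusion.}
\end{equation}
It remains to correct the twisting around the disks of $E$.

These disks form one or two cycles: $\overline D$ alone, and the components of $N$. Label a cycle $E_0,\dots,E_{p-1}$, with indices mod $p$, so that $F(E_i)\subset E_{i+1}$ and $E_0$ contains a critical point. Let $T_i$ be the Dehn twist in a thin annulus around $E_i$. For $i\ne0$, the twist $T_{i+1}$ lifts under $F$ to $T_i$, up to isotopy rel $E$. The twist $T_1$ lifts to a half twist. This half twist equals the deck involution of $F$ on $E_0$, is the identity on the rest of $E$, and has square isotopic to $T_0$ rel $E$. Precomposing $\phi_0$ with one of the twists, and $\phi_1$ with its lift, preserves \eqref{homotopic}.

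On each $E_i$ we have $G\circ\phi_1=G\circ\kappa$. So $\phi_1$ equals either $\kappa$ or $\kappa$ followed by the deck involution of $G$. For $i\ne0$ the first case holds, since $\phi_1=\kappa$ on $X$. For $i=0$ we can arrange it by using $T_1$ once. Thus we may assume that $\phi_1=\phi_0$ on $E$.

The inclusions of $\Delta'\setminus X$ and of $S^2\setminus E$ in $S^2\setminus(\overline D\cup X)$ are homotopy equivalences. By \eqref{homotopic}, $\phi_0^{-1}\circ\phi_1$ is homotopic to the identity on $S^2\setminus E$. A homeomorphism with this property which fixes $E$ pointwise is isotopic rel $E$ to a product of powers of the boundary twists \cite[Theorem 1.12 and Proposition 3.19]{FM12}.

In each cycle, using $T_{i+1}^{\pm1}$ with $i\neq0$ changes the vector of exponents by $\pm(\mathbf e_i-\mathbf e_{i+1})$, and using $T_1^{\pm2}$ changes it by $\pm(\mathbf e_0-2\mathbf e_1)$. These vectors generate $\Z^p$, so we can make all exponents zero.
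\end{proof}

\section{The construction of the semi-conjugacy}

Put
\[
Y=\EC\setminus\kappa(E)\subset\D\setminus Q,\qquad d(z)=1-|z|.
\]
Then $G^{-1}(Y)\subset Y$. We use $\pi$, $\rho$ and $\|\cdot\|$ from \S\ref{orbifold} for the map $G:U\to\D$. By the Schwarz lemma, $\rho\ge1/d$ everywhere, and $\rho\asymp1/d$ outside any fixed neighborhood of $Q$.

\subsection{A derivative estimate}
The next lemma says that an orbit can approach $\T$ only by gaining hyperbolic expansion.

\begin{lem}\label{key}
There is $\epsilon>0$ such that, for all $n\ge0$ and $z\in G^{-n}(Y)$,
\[
d(z)\lesssim\|(G^n)'(z)\|\;d(G^n(z))^{2\epsilon}.
\]
\end{lem}

\begin{proof}
Let $\mu$ be the invariant probability measure of $B|_\T$, that is, normalized length pulled back by $h$. Since $h$ is quasisymmetric, there is $\beta\ge1$ such that for all arcs $I\subset I'\subset\T$,
\begin{equation}\label{qs}
(|I|/|I'|)^{\beta}\lesssim\mu(I)/\mu(I')\lesssim(|I|/|I'|)^{1/\beta}.
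\end{equation}
For $z\in\D$, the arc $I(z)=\T\cap\D(z,2d(z))$ has length comparable to $d(z)$. Put $\delta(z)=\mu(I(z))$, so that $d^\beta\lesssim\delta\lesssim d^{1/\beta}$. Since $B$ is holomorphic near $\overline U$ and has a cubic point at $1$,
\begin{equation}\label{lip}
d(G(z))\le|B(x)-B(z)|\lesssim d(z)|z-1|^2\qquad(z\in U,\ x\in I(z)).
\end{equation}
Fix $d_0>0$ much smaller than the distance from $Q$ to $\T$.

\medskip
\textbf{Step 1: one iterate.} We show that for $z\in G^{-1}(Y)$,
\begin{equation}\label{one}
\delta(z)\lesssim\|G'(z)\|^\beta\,\delta(G(z)).
\end{equation}
This is trivial if $d(G(z))\ge d_0$. Otherwise $z$ is bounded away from $Q\cup\{a\}$, so
\[
\|G'(z)\|\asymp|z-1|^2d(z)/d(G(z)).
\]
By \eqref{lip}, the arc $B(I(z))$ lies within distance $\lesssim\|G'(z)\|\,d(G(z))$ of $G(z)$. Its measure is $\delta(z)$, so \eqref{one} follows from \eqref{qs}.

\medskip
\textbf{Step 2: following the circle.} Let $z_0\in Y$ and $G(z_{j+1})=z_j$ for $0\le j<n$. We find $m\le n$ such that
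\begin{equation}\label{block}
\delta(z_m)\lesssim\delta(z_0),\quad\text{and either}\quad m=n\quad\text{or}\quad|z_{m+1}-1|\lesssim d(z_{m+1}).
\end{equation}
If $d(z_0)\ge d_0$, then $m=0$ works by \eqref{lip}. Otherwise put
\[
W=\D(z_0,3d(z_0)),\qquad I=I(z_0),\qquad I'=W\cap\T.
\]
Let $g_j$ be the local branch of $B^{-j}$ sending $z_0$ to $z_j$. Let $m\le n$ be the largest index such that $g_m$ extends to $W$ and $g_m(I')\subset\T$.

Suppose $g_j$ extends to $W$. It is univalent and omits the forward invariant set $Q\cup Q^*$, which contains $\infty$. It also maps $\D(z_0,d(z_0))$ into $\D$, because $\T$ is invariant. By Koebe's theorems,
\begin{equation}\label{koebe}
\diam g_j(I)\asymp\sup_{x\in I}|g_j(x)-z_j|\asymp|g_j'(z_0)|\,d(z_0)\le4d(z_j).
\end{equation}
For $j=m$ all these quantities are comparable to $d(z_m)$, since $g_m(I)\subset\T$. Hence \eqref{qs} gives $\delta(z_m)\asymp\mu(g_m(I))=\delta(z_0)$. If $m<n$, there are two cases.

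\emph{Case 1: $B(1)\in g_m(W)$.} Then $B(1)\in g_m(I')$, because $\T$ is invariant. The arcs $g_m(I)\subset g_m(I')$ have comparable measures, hence comparable lengths by \eqref{qs}. Thus $|z_m-B(1)|\lesssim d(z_m)$. Since $1$ is the only preimage of $B(1)$, we get from \eqref{lip}
\[
|z_{m+1}-1|^3\asymp|z_m-B(1)|\lesssim d(z_m)\lesssim d(z_{m+1})|z_{m+1}-1|^2 ,
\]
which is \eqref{block}.

\emph{Case 2: $B(1)\notin g_m(W)$.} Then $g_m(W)$ contains no critical value of $B$, so $g_{m+1}$ extends to $W$. By the choice of $m$, the arc $g_{m+1}(I')$ lies in a component of $B^{-1}(\T)\setminus\{1\}$ other than $\T\setminus\{1\}$. So the point $x=g_{m+1}(z_0/|z_0|)\in\overline\D$ lies on $\partial V$, and $|x-1|\lesssim d(x)$ by (B3). Also $|x-z_{m+1}|\lesssim d(z_{m+1})$ by \eqref{koebe}. The triangle inequality gives \eqref{block}.

\medskip
\textbf{Step 3: absorbing the constants.} The domain $V$ contains an interval $(r,1)$. So the points $z\in Y$ with $|z-1|\lesssim d(z)$ lie at bounded $\rho$-distance from $V$. If $m<n$ in \eqref{block}, then \eqref{schwarz} therefore gives $\|G'(z_{m+1})\|\ge\Lambda$ for a fixed $\Lambda>1$. By \eqref{one} and \eqref{block},
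\[
\delta(z_{m+1})\le C\,\|G'(z_{m+1})\|^{\beta}\,\delta(z_0)\le\|G'(z_{m+1})\|^{\beta'}\delta(z_0),
\]
where $C$ is a fixed constant and $\beta'\ge\beta$ is chosen with $\Lambda^{\beta'-\beta}\ge C$.

The right-hand side has no constant. Start again at $z_{m+1}$, and repeat until the alternative $m=n$ occurs. Only this last block contributes a constant. Since $\|G'\|\ge1$ at every step,
\[
d(z_n)^{\beta'}\lesssim\delta(z_n)\lesssim\|(G^n)'(z_n)\|^{\beta'}\delta(z_0)\lesssim\|(G^n)'(z_n)\|^{\beta'}d(z_0)^{1/\beta}.
\]
This proves the lemma with $2\epsilon=1/(\beta\beta')$.
\end{proof}

\subsection{Contraction of paths}
Consider the metrics $\sigma=d\cdot\rho$ and $\sigma'=d^{\epsilon}\cdot\rho$ on $Y$, and lift them to $\widetilde Y=\pi^{-1}(Y)$. For a path $\gamma$ in $Y$, let $\ell(\gamma)$ be the infimum of the $\sigma$-lengths of paths in $\widetilde Y$ joining the endpoints of a lift of $\gamma$. We record three properties.

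\begin{enumerate}
\item[(L1)] $\ell$ is subadditive under concatenation, and $\ell(\gamma)$ is at least the Euclidean distance between the endpoints of $\gamma$.
\item[(L2)] $\ell$ is uniformly bounded on paths of sufficiently small Euclidean diameter. Hence it is bounded on every equicontinuous family of paths $[0,1]\to Y$.
\item[(L3)] Fix $r_0<1$ with $\D\setminus Y\subset\D(0,r_0)$. The endpoints of a lift of $\gamma$ can be joined in $\widetilde Y$ by a path of $\rho$-length $\lesssim\ell(\gamma)+1$, preceded and followed by lifts of (possibly trivial) radial segments in $\{r_0\le|z|<1\}$.
\end{enumerate}
Property (L1) holds because $\sigma\ge1$. For (L2), cover $\overline Y$ by finitely many open sets, each meeting $Y$ in a disk, a half-disk, or a disk punctured at a cone point. Each lift of such a piece covers it at most twice and has finite $\sigma$-diameter. For (L3), push a nearly shortest path radially into $\{|z|\le r_0\}$; this retraction is Lipschitz from $\sigma$ to $\rho$.

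\begin{prop}\label{contraction}
There are numbers $\eta_n\to0$ such that every path $\gamma$ in $G^{-n}(Y)$ satisfies
\[
\ell(\gamma)\le\eta_n\big(\ell(G^n\circ\gamma)+1\big).
\]
\end{prop}

\begin{proof}
Put $A_n(z)=d(z)/\|(G^n)'(z)\|$ on $G^{-n}(Y)$, and let $\tau>0$. If $d(G^j(z))<\tau$ for some $j\le n$, then $A_n(z)\le A_j(z)\lesssim\tau^{2\epsilon}$ by Lemma \ref{key}. Otherwise these iterates lie in a compact part of the orbifold, and \eqref{schwarz} gives $A_n(z)\le\Lambda_\tau^{-n}$ with $\Lambda_\tau>1$. Hence $\sup A_n\to0$. By Lemma \ref{key} again,
\[
\frac{d(z)}{\|(G^n)'(z)\|\,d(G^n(z))^{\epsilon}}\lesssim\sqrt{A_n(z)} .
\]
So each map $g$ in \eqref{lift} sends $(\widetilde Y,\sigma')$ into $(\widetilde Y,\sigma)$ with derivative $\lesssim\sup\sqrt{A_n}$.

Radial segments in $\{r_0\le|z|<1\}$ have bounded $\sigma'$-length, since $\sigma'\asymp d^{\epsilon-1}$ there. By (L3), the endpoints of a lift of $G^n\circ\gamma$ are joined in $\widetilde Y$ by a path of $\sigma'$-length $\lesssim\ell(G^n\circ\gamma)+1$. Now apply the map $g$ which carries this lift to a lift of $\gamma$.
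\end{proof}

\subsection{Homotopy lifting and convergence}
Let $\phi_s$, $0\le s\le1$, be the isotopy from Lemma \ref{equivalence}. Repeated lifting extends it to all $s\ge0$, with
\[
\phi_s\circ F=G\circ\phi_{s+1},\qquad\phi_s=\phi_n\ \text{ on }F^{-n}(E)\text{ for }s\ge n .
\]
In particular, (a) of Definition \ref{mating} holds. Let $\gamma_x[n,m]$ be the path $s\mapsto\phi_s(x)$, $n\le s\le m$. It lies in $Y$ when $x\notin E$.

\begin{lem}\label{convergence}
There is $M<\infty$ with $\ell(\gamma_x[0,m])\le M$ for all $x\notin E$ and all integers $m\ge0$. Moreover, \textup{(b)} and \textup{(c)} of Definition \ref{mating} hold.
\end{lem}

\begin{proof}
By (L2), each $M_m=\sup_{x\notin E}\ell(\gamma_x[0,m])$ is finite. The path $\gamma_x[n,n+m]$ is constant if $F^n(x)\in E$. Otherwise $G^n$ maps it to the path $\gamma_{F^n(x)}[0,m]$ in $Y$, and Proposition \ref{contraction} gives
\begin{equation}\label{cauchy}
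\ell(\gamma_x[n,n+m])\le\eta_n(M_m+1).
\end{equation}
Fix $k\ge1$ with $\eta_k\le1/2$. Then $M_{k+m}\le M_k+(M_m+1)/2$, so $M=\sup_m M_m$ is finite. By \eqref{cauchy} and (L1), the $\phi_n$ converge uniformly to a continuous map $\phi$, and $\phi\circ F=G\circ\phi$.

Each $R_t$ meets $E$ at most in its endpoints. By Carath\'eodory's theorem, the joined rays form an equicontinuous family. So by (L2) there is $M'$ with $\ell(\phi_0\circ\gamma)\le M'$ for every compact subarc $\gamma$ of a joined ray which avoids its endpoints. Since $G^n\circ\phi_n=\phi_0\circ F^n$ and $F(R_t)=R_{2t}$, Proposition \ref{contraction} gives
\[
\diam\phi_n(R_t)\le\eta_n(M'+1).
\]
This is (b), and it shows that $\phi$ is constant on each $R_t$.

As a uniform limit of surjections, $\phi$ is onto. Every point outside $K_\theta\cup K_c$ lies on a joined ray, so $\phi(K_\theta)\cup\phi(K_c)=\EC$. Finally, the set
\[
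\mathcal F=\Int K_\theta\cup\Int K_c
\]
is the increasing union of the sets $F^{-n}(\Int E)$. On the $n$-th of them $\phi=\phi_n$ is injective and satisfies $G^n\circ\phi=\kappa\circ F^n$. Hence $\phi$ is injective and conformal on $\mathcal F$.
\end{proof}

\section{Ray equivalence}

We have seen that $\phi$ collapses the joined rays. For the converse we show that each fiber is connected and contains only finitely many of them.

\begin{lem}\label{connected}
Each fiber of $\phi$ is connected. A fiber which meets $\mathcal F$ is a single point.
\end{lem}

\begin{proof}
Let $r_n$ be the uniform spherical distance between $\phi_n$ and $\phi$. The preimage under $\phi_n$ of the closed $r_n$-ball about $z$ is a continuum. It contains $\phi^{-1}(z)$, and $\phi$ maps it into the closed $2r_n$-ball. These continua thus converge to $\phi^{-1}(z)$ in the Hausdorff metric, so $\phi^{-1}(z)$ is connected. A point of $\mathcal F$ is isolated in its fiber, so it is the whole fiber.
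\end{proof}

\begin{lem}\label{finite}
Each fiber of $\phi$ meets the equator in a uniformly bounded number of points.
\end{lem}

\begin{proof}
Suppose $\phi(e(t_i))=z$ for distinct $t_1,\dots,t_k\in[0,1)$. Choose $n$ so that the integers $j_i=\lfloor2^nt_i\rfloor$ are distinct. Then the points $o_i=\phi_n(e(j_i/2^n))$ are distinct preimages of $o=\phi_0(e(0))$ under $G^n$.

Let $\alpha_i$ be the path which follows $\phi_n\circ e$ over $[j_i/2^n,t_i]$ and then follows $\gamma_{e(t_i)}[n,n+m]$. It starts at $o_i$, and its endpoint tends to $z$ as $m\to\infty$. The path $G^n\circ\alpha_i$ is a subarc of $\phi_0\circ e$ followed by $\gamma_{e(2^nt_i)}[0,m]$. By (L2) and Lemma \ref{convergence}, $\ell(G^n\circ\alpha_i)\lesssim1$.

By Lemma \ref{connected}, the orbit of $z$ avoids $\phi(\mathcal F)\supset\kappa(N)$, so it contains no periodic critical point. The orbits of the two critical points are disjoint. Hence $G^n$ has local degree at most two at $z$. Take a small round disk $W$ about $G^n(z)$. Then $W\cap Y$ is connected, so at most two components of $G^{-n}(W\cap Y)$ meet a small neighborhood of $z$.

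For large $m$, at least $k/2$ of the paths $\alpha_i$ therefore end in the same component. We may assume that $\alpha_1$ is one of them. For each of these paths, go from $o_1$ along $\alpha_1$, across that component, and back along $\alpha_i$ to $o_i$. The image of this path under $G^n$ is a loop $\omega_i$ in $Y$ based at $o$. By (L1) and (L2), $\ell(\omega_i)\lesssim1$, with a constant independent of $z$, $k$, $n$ and $m$.

Lift these loops from a fixed point $\tilde o\in\pi^{-1}(o)$, and call the endpoints $\tilde o_i$. By (L3), the $\tilde o_i$ lie in a fixed hyperbolic ball about $\tilde o$. They are distinct: if $g$ is a map as in \eqref{lift} with $\pi(g(\tilde o))=o_1$, then $\pi(g(\tilde o_i))=o_i$ by uniqueness of path lifting. So $k/2$ is at most the number of points of the discrete set $\pi^{-1}(o)$ in that ball.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Properties (a), (b) and (c) follow from Lemmas \ref{equivalence} and \ref{convergence}, and (b) shows that ray equivalent points have the same image. Conversely, consider a fiber of $\phi$ with more than one point. It misses $\mathcal F$ by Lemma \ref{connected}, so it is a union of joined rays. There are finitely many of them by Lemma \ref{finite}. They are closed and their union is connected, so any two are linked by a chain of joined rays. This proves (d).
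\end{proof}

\begin{thebibliography}{McM98}

\bibitem[Dou87]{Dou87} A. Douady, \emph{Disques de Siegel et anneaux de Herman}, Ast\'erisque \textbf{152--153} (1987), 151--172.

\bibitem[DH85]{DH85} A. Douady and J. H. Hubbard, \emph{On the dynamics of polynomial-like mappings}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 287--343.

\bibitem[DL26]{DL26} D. Dudko and W. R. Lim, \emph{Uniform bounds for bubbles of neutral quadratic polynomials}, arXiv:2609.15500.

\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[FY23]{FY23} Y. Fu and F. Yang, \emph{Mating Siegel and parabolic quadratic polynomials}, arXiv:2305.15180.

\bibitem[FZ24]{FZ24} Y. Fu and Y. Zhang, \emph{Mating Siegel and Thurston quadratic polynomials}, arXiv:2402.17475.

\bibitem[Her87]{Her87} M. Herman, \emph{Conjugaison quasi-sym\'etrique des hom\'eomorphismes analytiques du cercle \`a des rotations}, manuscript, 1987.

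\bibitem[KH95]{KH95} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.

\bibitem[Llo78]{Llo78} N. G. Lloyd, \emph{Degree theory}, Cambridge Univ. Press, 1978.

\bibitem[McM98]{McM98} C. T. McMullen, \emph{Self-similarity of Siegel disks and Hausdorff dimension of Julia sets}, Acta Math. \textbf{180} (1998), 247--292.

\bibitem[Mil06]{Mil06} J. Milnor, \emph{Dynamics in one complex variable}, third ed., Princeton Univ. Press, 2006.

\bibitem[Nek05]{Nek05} V. Nekrashevych, \emph{Self-similar groups}, Amer. Math. Soc., 2005.

\bibitem[Pet96]{Pet96} C. L. Petersen, \emph{Local connectivity of some Julia sets containing a circle with an irrational rotation}, Acta Math. \textbf{177} (1996), 163--224.

\bibitem[PM12]{PM12} C. L. Petersen and D. Meyer, \emph{On the notions of mating}, Ann. Fac. Sci. Toulouse Math. \textbf{21} (2012), 839--876.

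\bibitem[Ree92]{Ree92} M. Rees, \emph{A partial description of parameter space of rational maps of degree two, I}, Acta Math. \textbf{168} (1992), 11--87.

\bibitem[Shi00]{Shi00} M. Shishikura, \emph{On a theorem of M. Rees for matings of polynomials}, in: The Mandelbrot set, theme and variations, Cambridge Univ. Press, 2000, 289--305.

\bibitem[\'Swi98]{Swi98} G. \'Swi\k{a}tek, \emph{On critical circle homeomorphisms}, Bol. Soc. Brasil. Mat. \textbf{29} (1998), 329--351.

\bibitem[Tan92]{Tan92} L. Tan, \emph{Matings of quadratic polynomials}, Ergodic Theory Dynam. Systems \textbf{12} (1992), 589--620.

\bibitem[WYZZ]{WYZZ} S. Wang, F. Yang, G. Zhang and Y. Zhang, \emph{Local connectivity of Julia sets of some rational maps with Siegel disks}, arXiv:2106.07450.

\bibitem[YZ01]{YZ01} M. Yampolsky and S. Zakeri, \emph{Mating Siegel quadratic polynomials}, J. Amer. Math. Soc. \textbf{14} (2001), 25--78.

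\bibitem[Yan15]{Yan15} J. Yang, \emph{Mating the Basilica with a Siegel disk}, Conform. Geom. Dyn. \textbf{19} (2015), 258--297.

\bibitem[Zak99]{Zak99} S. Zakeri, \emph{Dynamics of cubic Siegel polynomials}, Comm. Math. Phys. \textbf{206} (1999), 185--233.

\bibitem[Zha22]{Zha22} G. Zhang, \emph{Topological characterisation of rational maps with Siegel disks}, Math. Proc. Cambridge Philos. Soc. \textbf{172} (2022), 1--41.

\end{thebibliography}

\end{document}
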